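# A short proof of Deijfen's shape theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Deijfen's continuum growth model with bounded outburst radii, the infected region divided by time converges almost surely to a Euclidean ball. We give a short, self-contained proof that uses no ergodic theorem. It covers every dimension, every bounded radius law and every bounded initial set of positive measure. It also gives an exponential bound on the probability of a late deviation from the limit shape.

## 1. Introduction

### The model and the theorem

Fix $d\ge1$. Write $B(x,r)$ for the closed Euclidean ball, $B=B(0,1)$, and $|\cdot|$ for both the Euclidean norm and Lebesgue measure. A *seed* is a bounded measurable subset of $\mathbb R^d$ of positive measure.

Let $F$ be a probability law on $[0,\infty)$ with mean $\gamma>0$. Let $N$ be a Poisson process of points $(y,s,r)\in\mathbb R^d\times(0,\infty)\times[0,\infty)$ with intensity $dy\,ds\,F(dr)$. The infected region $S_t$ starts from a seed $S_0=A$. Each point $(y,s,r)$ of $N$ with $y\in S_{s-}$ is an *outburst*: at time $s$ it adds $B(y,r)$ to the infected region. We write $\mathbb P_A$ and $\mathbb E_A$ to indicate the seed.

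**Theorem.** *Suppose $F$ has bounded support. There is $v=v(d,F)\in(0,\infty)$ with the following property. For every seed $A$ and every $\varepsilon\in(0,1)$ there are $c,C>0$ such that, for all $t_0>0$,*

$$
\mathbb P_A\Big(B\big(0,(1-\varepsilon)vt\big)\subset S_t\subset B\big(0,(1+\varepsilon)vt\big)\ \text{ for all }t\ge t_0\Big)\ \ge\ 1-Ce^{-ct_0}. \tag{1}
$$

*In particular, almost surely both inclusions hold for all sufficiently large $t$.*

For $A=B(0,\gamma)$, the last sentence is Deijfen's shape theorem [3, Theorem 1.1], with her $\mu$ equal to $1/v$. For general $A$ it is [3, Theorem 1.2].

### Previous results

Deijfen's proof first establishes a variant of Liggett's subadditive ergodic theorem [9], because her passage times lack the stationarity that theorem requires. It then passes from integer to real points along a ray and proves a separate linear growth estimate. Two covering arguments give uniformity in the direction. The one for the outer inclusion also uses a stopping-time argument and the conditional Borel–Cantelli lemma. Finiteness of the speed comes from an estimate of Penrose.

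Deijfen, Häggström and Bagley [4] extended the theorem to radii with an exponential moment, and Gouéré and Marchand [7] weakened that condition further. These extensions concern finiteness of the speed and build on Deijfen's argument for convergence. Unbounded radii are not treated here.

The simplest earlier route I know is Gouéré's [6, Theorem 4.1]. He uses a stationary first-passage representation of the model and sketches the asymptotics of passage times from Kingman's subadditive ergodic theorem. Bezborodov, Di Persio, Krueger, Lebid and Ożański [2] prove a shape theorem for birth processes that includes the case of a deterministic radius. They also use the subadditive ergodic theorem.

### What is new

The contribution is the proof. It needs no ergodic theorem, no first-passage representation, and no argument to pass from almost sure convergence along rays to convergence in all directions. It has two ideas.

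1. **One deterministic inequality controls both means and fluctuations.** Expected covering times satisfy a triangle inequality, which makes them asymptotically linear. If the radii are bounded below, the same inequality shows that one outburst saves only a bounded amount of expected time. This forces exponential concentration, and one union bound gives both inclusions.

2. **Small radii cost only a small change of clock.** The process lies between two copies of one model with radii bounded below, run at nearly equal rates.

Deducing concentration from bounded decrements of the expected remaining time is an idea I take from Aldous [1, Lemma 1], who proves a variance bound and applies it to lattice growth. Sudijono [10, Proposition 4.1] gives an exponential version for ballistic deposition. The version needed here is proved in full below. Combining subadditive means with concentration is familiar in lattice first-passage percolation [5, 8], as is the path count in Lemma 1. The rate in (1), which is not in [3], is a by-product.

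## 2. Conventions

Outbursts of radius zero do nothing. After deleting them and rescaling space and time by constants, we may assume that $F$ is carried by $(0,1]$.

The process is a Markov jump process. From a state $S$ it waits an exponential time $W$ of rate $|S|$. Independently of $W$, it then moves to $S'=S\cup B(Y,R)$, where $Y$ is uniform on $S$ and $R$ has law $F$. After $n$ outbursts the rate is at most $|A|+n|B|$, so there is no explosion.

The process is *monotone*: enlarging the seed, adding points to $N$, or increasing their radii can only enlarge each $S_t$. This follows by induction on the outbursts of the smaller process.

For a seed $A$ and a bounded set $D$, put

$$
\tau(D)=\inf\{t\ge0: D\subset S_t\},\qquad \rho(A,D)=\mathbb E_A\,\tau(D).
$$

Measurability causes no difficulty. A state is described by a finite list of centres and radii, and the lists of a given length for which $D$ is covered form a closed set.

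**In Sections 3–5 we assume that $F$ is carried by $[\delta,1]$ for some $\delta>0$.** Section 6 removes this assumption.

## 3. Expected covering times

The function $\rho$ is decreasing in its first argument and increasing in its second. It is unchanged when the same isometry is applied to both. Restarting the process at $\tau(A')$, and using the strong Markov property and monotonicity, gives

$$
\rho(A,D)\le\rho(A,A')+\rho(A',D) \tag{2}
$$

for all seeds $A,A'$.

Let $Q$ be a closed cube of diameter $\delta/2$ centred at the origin. Tile $\mathbb R^d$ by its translates $Q_z=Q+z$, where $z$ ranges over a lattice $\Lambda$. An outburst centred in one of these cubes covers that cube and every cube touching it. Hence $\rho(Q_z,Q_{z'})\le1/|Q|$ for touching cubes, and $\rho(A,Q_z)\le 1/|A\cap Q_z|<\infty$ for at least one $z$. By (2), $\rho(A,Q_z)$ is finite for every $z$. A bounded set is covered by finitely many cubes, so **$\rho$ is always finite**.

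**Lemma 1.** *There is $\mu\in(0,\infty)$ such that, for every seed $A$,*

$$
\rho(A,Q_z)/|z|\to\mu\qquad\text{as }|z|\to\infty,\ z\in\Lambda.
$$

*Proof.* Let $e_1$ be a unit vector and put $f(n)=\rho(B,B+ne_1)$. By (2), $f$ is subadditive. By Fekete's lemma, $f(n)/n$ has a finite limit $\mu$.

Given $z\ne0$, put $n=\lfloor|z|\rfloor$ and $x=nz/|z|$. Isometry invariance gives $\rho(B,B+x)=f(n)$. Since $Q_z\subset B(x,2)$ and $B+x\subset B(z,2)$, inequality (2) gives

$$
\begin{aligned}
\rho(A,Q_z)&\le\rho(A,B)+f(n)+\rho(B,2B),\\
f(n)&\le\rho(B,A)+\rho(A,Q_z)+\rho(Q,2B).
\end{aligned}
$$

So $\rho(A,Q_z)-f(n)$ is bounded, which proves the convergence.

To see that $\mu>0$, start from $B$ and suppose that $B+ne_1$ is covered by time $t$. Trace the infection backwards from $y_0=(n+1)e_1$, which is at distance $n$ from $B$. This produces $n$ points $(y_i,s_i,r_i)$ of $N$ with

$$
|y_i-y_{i-1}|\le1\quad(1\le i\le n),\qquad t\ge s_1>\dots>s_n>0.
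$$

The expected number of such $n$-tuples in $N$ is $(|B|t)^n/n!\le(e|B|t/n)^n$. For $t=n/(2e|B|)$ this is at most $1/2$. Hence $f(n)\ge t/2=n/(4e|B|)$. ∎

## 4. Concentration

**Lemma 2.** *For every seed $A$ there is $K\in(0,\infty)$ such that, for every bounded $D$, with $\tau=\tau(D)$ and $m=\rho(A,D)$,*

$$
\mathbb E_A\,e^{\theta\tau}\le(1-K\theta)^{-m/K}\qquad\text{for all real }\theta<1/K. \tag{3}
$$

*Consequently, for $0<\eta\le1/2$ and $\ell\ge0$,*

$$
\mathbb P_A\big(|\tau-m|>2\eta m+\ell\big)\le2e^{-(\eta^2m+\eta\ell)/K}. \tag{4}
$$

*Proof.* Put $K=\max\{\rho(A,A+B),\ \rho(\delta B,2B)\}$ and $h(S)=\rho(S,D)$. Consider a jump from a state $S$ of the process to $S'=S\cup B(Y,R)$. There are two cases.

- If $Y\in A$, then $S\supset A$ and $B(Y,R)\subset A+B$.
- Otherwise $Y$ lies in the ball of an earlier outburst, with centre $x$ say. Then $S\supset B(x,\delta)$ and $B(Y,R)\subset B(x,2)$.

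In both cases $\rho(S,S')=\rho(S,B(Y,R))\le K$. By monotonicity and (2), the decrement $\Delta=h(S)-h(S')$ therefore satisfies

$$
0\le\Delta\le K.
$$

Fix a state $S$ that does not contain $D$, and take expectations over the next waiting time and jump. The Markov property gives $h(S)=1/|S|+\mathbb E\,h(S')$, that is, $\mathbb E\Delta=1/|S|$. In particular $\theta<1/K\le|S|$.

Put $b=(1-K\theta)^{1/K}$. Since $0\le\Delta/K\le1$, Bernoulli's inequality gives $b^\Delta\le1-\theta\Delta$. As $W$ is independent of $\Delta$,

$$
\mathbb E\big[e^{\theta W}b^{\Delta}\big]\le\frac{1-\theta\,\mathbb E\Delta}{1-\theta/|S|}=1.
$$

Let $T_n$ be the minimum of $\tau$ and the time of the $n$th outburst, with $T_0=0$. The last display says that

$$
M_n=e^{\theta T_n}\,b^{-h(S_{T_n})}
$$

is a nonnegative supermartingale. It starts at $b^{-m}$, and almost surely it equals $e^{\theta\tau}$ for all large $n$. Fatou's lemma gives (3).

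For (4), take $\theta=\pm\eta/K$ and use $-\log(1-u)\le u+u^2$ for $|u|\le1/2$. This gives $\mathbb E_A\,e^{\pm\eta(\tau-m)/K}\le e^{\eta^2m/K}$. Now apply Markov's inequality. ∎

## 5. Proof of the theorem for radii bounded below

Fix $A$ and $\varepsilon$. Put $v=1/\mu$, $\eta=\varepsilon/10$ and $m_z=\rho(A,Q_z)$. We may assume that $t_0$ exceeds any given deterministic constant, since increasing $C$ in (1) handles smaller values.

By Lemma 1, $\sum_{z\in\Lambda}e^{-\eta^2m_z/K}<\infty$. Apply (4) to every cube with $\ell=\eta t_0$, and sum. Outside an event of probability at most $Ce^{-\eta^2t_0/K}$,

$$
|\tau(Q_z)-m_z|\le2\eta m_z+\eta t_0\qquad\text{for all }z\in\Lambda.
$$

Assume that this holds. Lemma 1 also gives a deterministic constant $C_1$ such that $\big|m_z-\mu|z|\big|+2\eta m_z\le3\eta\mu|z|+C_1$ for all $z$. So for $t\ge t_0\ge C_1/\eta$,

$$
(1-3\eta)\mu|z|-2\eta t\ \le\ \tau(Q_z)\ \le\ (1+3\eta)\mu|z|+2\eta t\qquad\text{for all }z\in\Lambda. \tag{5}
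$$

*Inner inclusion.* Every point $x$ lies in a cube $Q_z$ with $|z|\le|x|+1$. By (5), $x\in S_t$ whenever

$$
|x|\le\frac{1-2\eta}{1+3\eta}\,vt-1.
$$

*Outer inclusion.* Every $x\in S_t\setminus A$ lies in the ball of an outburst that occurred by time $t$. That ball covers a cube $Q_z$ containing its centre. Thus $\tau(Q_z)\le t$ and $|x|\le|z|+2$, and (5) gives

$$
|x|\le\frac{1+2\eta}{1-3\eta}\,vt+2.
$$

The first fraction is greater than $1-\varepsilon$, the second is less than $1+\varepsilon$, and $A$ is bounded. Hence, if $t_0$ is large, both inclusions in (1) hold for all $t\ge t_0$. ∎

## 6. Removing the lower bound on the radii

Now let $F$ be any law on $(0,1]$. Put $p_\delta=F([\delta,1])$, so that $p_\delta\to1$ as $\delta\downarrow0$. For each $\delta>0$ with $p_\delta>0$, let $F_\delta$ be $F$ conditioned on $[\delta,1]$, and let $v_\delta$ be the speed that Section 5 provides for $F_\delta$.

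Construct two processes from the seed $A$ by modifying the points of $N$ whose radius is less than $\delta$.

- For $S^-$, delete these points.
- For $S^+$, replace their radii by independent samples from $F_\delta$.

By monotonicity,

$$
S^-_t\subset S_t\subset S^+_t\qquad\text{for all }t. \tag{6}
$$

The Poisson process driving $S^+$ has intensity $dy\,ds\,F_\delta(dr)$, and the one driving $S^-$ has $p_\delta$ times this intensity. So $S^+$ is the model with radius law $F_\delta$, and $(S^-_t)_{t\ge0}$ has the law of $(S^+_{p_\delta t})_{t\ge0}$. By Section 5, (1) holds for $S^+$ with speed $v_\delta$ and for $S^-$ with speed $p_\delta v_\delta$.

Use the left inclusion of (6) for $\delta$ and the right inclusion for any other value $\delta'$. Letting $t\to\infty$ gives $p_\delta v_\delta\le v_{\delta'}$. Hence $v=\inf_{\delta'}v_{\delta'}$, which does not depend on $A$, satisfies

$$
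0<p_\delta v_\delta\le v\le v_\delta<\infty.
$$

In particular, the speed of $S^-$ is at least $p_\delta v$, and the speed of $S^+$ is at most $v/p_\delta$.

Given $\varepsilon$, choose $\delta$ so small that $(1-\varepsilon/2)p_\delta\ge1-\varepsilon$ and $(1+\varepsilon/2)/p_\delta\le1+\varepsilon$. Apply (1) to $S^-$ and to $S^+$ with $\varepsilon/2$ in place of $\varepsilon$. By (6), this gives (1) for $S$ and completes the proof of the theorem. ∎

## References

1. D. J. Aldous, *Weak concentration for first passage percolation times on graphs and general increasing set-valued processes*, arXiv:1604.06418 (2016).
2. V. Bezborodov, L. Di Persio, T. Krueger, M. Lebid and T. Ożański, *Asymptotic shape and the speed of propagation of continuous-time continuous-space birth processes*, Adv. Appl. Probab. 50 (2018); arXiv:1609.04070.
3. M. Deijfen, *Asymptotic shape in a continuum growth model*, Adv. Appl. Probab. 35 (2003); arXiv:1509.06946.
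4. M. Deijfen, O. Häggström and J. Bagley, *A stochastic model for competing growth on $\mathbb R^d$*, Markov Process. Related Fields 10 (2004); arXiv:1509.06961.
5. G. Ganesan, *Convergence in first passage percolation with nonidentical passage times*, arXiv:1704.00459 (2017).
6. J.-B. Gouéré, *Shape of territories in some competing growth models*, Ann. Appl. Probab. 17 (2007); arXiv:math/0607226.
7. J.-B. Gouéré and R. Marchand, *Continuous first-passage percolation and continuous greedy paths model: linear growth*, Ann. Appl. Probab. 18 (2008), 2300–2319.
8. H. Kesten, *On the speed of convergence in first-passage percolation*, Ann. Appl. Probab. 3 (1993), 296–338.
9. T. M. Liggett, *An improved subadditive ergodic theorem*, Ann. Probab. 13 (1985), 1279–1285.
10. T. Sudijono, *A linear variance bound for ballistic deposition*, arXiv:2609.24056 (2026).
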